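\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\py}{\partial_y}
\newcommand{\Int}{\int_{-\infty}^{\infty}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\title{\bf Painlev\'e IV and a single orthonormal polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Feigin that the
diagonal recurrence coefficient $\al_n(t)$ of the weight
$e^{-x^2}|x-t|^{\ga}$ solves a Painlev\'e IV equation. The proof holds
for all $\ga>-1$ and works with one polynomial of fixed degree. The
value of this polynomial at the singular point satisfies a linear
equation in $t$ and is a factor of $\al_n$, and Painlev\'e IV follows
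by the product rule. No ladder operators, difference equations or Toda
equations are needed. For even $\ga$ we also obtain the expression of
$\al_n$ by generalized Hermite polynomials directly.
\end{abstract}

\section{Introduction}

If one eigenvalue $t$ of a Gaussian Hermitian random matrix is required
to have multiplicity $K$, the other eigenvalues are governed by the
weight $e^{-x^2}|x-t|^{\ga}$ with $\ga=2K$ \cite{CF}. The same weight
describes the moments of the characteristic polynomial in the Gaussian
Unitary Ensemble \cite{BH}, which Forrester and Witte \cite{FW} related
to Painlev\'e IV through Okamoto's theory of $\tau$-functions.

Chen and Feigin \cite{CF} proved that for real $\ga\geq0$ the diagonal
recurrence coefficient $\al_n(t)$ of this weight solves Painlev\'e IV.
They construct ladder operators, establish two compatibility conditions,
and expand these at infinity to get two non-linear difference equations.
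One of the equations is then summed over $n$, and the unwanted
coefficients are eliminated with the help of the two Toda equations.
This scheme had been applied to the Hermite weight with a jump in
\cite{CP}, and it remains the standard one for weights of this family
(see \cite{MC}, \cite{ZWC}, \cite{ZY}).

For the weight restricted to a half-line, Filipuk, Van Assche and Zhang
\cite{FVZ} compared three derivations. The first combines the Toda
equations with the discrete Painlev\'e system of Boelen and Van Assche
\cite{BV}. The second obtains that system from ladder operators, and the
third matches the ladder operators with the isomonodromy problem of
Jimbo and Miwa. Clarkson and Jordaan \cite{CJ} identified the recurrence
coefficients, on the half-line and on the whole line, with the known
Wronskian solutions of Painlev\'e IV.

In this paper we show that no relation between different degrees is
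required. We fix $n$ and attach two functions $u(t)$, $v(t)$ to the
orthonormal polynomial of degree $n$. Orthogonality and one integration
by parts give
$$
u''=Qu,\qquad uv=2\al_n,\qquad u'v=\al_n'+\ga ,
$$
where $Q$ is an explicit quadratic polynomial in $\al_n$ and $t$.
Painlev\'e IV is the derivative of the third relation multiplied by the
second. The off-diagonal recurrence coefficients and the
Christoffel--Darboux formula are not used, nor is any result on
integrable systems.

The ingredients have precedents. Magnus \cite[Section 4]{Mag} writes the
residues of the differential system for generalized Jacobi weights as
products of polynomials and functions of the second kind at the singular
points. The relation $uv=2\al_n$ is of this type, and for a pure jump it
is the known formula for $\al_n$ in terms of $p_n(t)^2$ \cite{CP},
\cite{MC}. The equation for $u$ is a scalar form of the time part of the
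Toda Lax pair (cf.\ \cite{TZ} for Schr\"odinger equations in the Toda
time). The last step is the computation behind Appell's identity for a
product of two solutions of a linear equation \cite{App} (cf.\ the
Ermakov form of Painlev\'e IV in \cite{RBC}). What appears to be new is
that the three relations can be obtained directly at fixed degree, and
that they alone prove the theorem.

Section 2 fixes the notation. The three relations are proved in Section
3 and combined in Section 4. In Section 5, which is not needed for the
main theorem, we recover the explicit formulas of \cite{CF} for even
$\ga$ without the classification of rational solutions of Painlev\'e IV.

\section{The perturbed Hermite weight}

Let
$$
w(x,t)=e^{-x^2}|x-t|^{\ga},\qquad x,t\in\mathbb R,\quad \ga>-1 .
$$
This is the whole range of $\ga$ in which $w$ is integrable. Let
$p_n(x)$ be the monic orthogonal polynomials for $w$ and let $h_n$ be
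their squared norms. The diagonal coefficient in the recurrence
$xp_n=p_{n+1}+\al_np_n+\bt_np_{n-1}$ is
$$
\al_n(t)=\frac1{h_n}\Int x\,p_n^2(x)\,w(x,t)\,dx .
$$

We move the singular point to the origin by $x=y+t$, and put
$$
\omega(y,t)=e^{t^2}w(y+t,t)=|y|^{\ga}e^{-y^2-2ty},\qquad
\av{f}=\Int f\,\omega\,dy .
$$
Fix $n\geq0$. The orthonormal polynomial of degree $n$ for $\omega$ is
\begin{equation}\label{P}
P(y)=(e^{t^2}h_n)^{-1/2}\,p_n(y+t),
\end{equation}
so that $\av{P^2}=1$, and $\av{Pg}=0$ whenever $\deg g<n$. We write
$$
u=P(0),\qquad a=\av{yP^2}=\al_n-t,\qquad b=\av{y^2P^2}.
$$

The moments of $\omega$ can be differentiated in $t$ under the integral
sign, and their Hankel determinants are positive. Hence the coefficients
of $P$ are smooth functions of $t$. \emph{A prime always denotes the
derivative in $t$ at fixed $y$}, and degrees are taken in $y$. For any
polynomial $f$ with coefficients smooth in $t$ we have
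\begin{equation}\label{dt}
\av{f}'=\av{f'-2yf}.
\end{equation}

\section{Relations at the singular point}

The linear equation for $u$ uses only orthogonality and (\ref{dt}).

\begin{prop}\label{lin}
The function $u$ satisfies $u''=(3a^2-2b)\,u$.
\end{prop}
{\bf Proof.} Differentiating $\av{P^2}=1$ and $\av{yP^2}=a$ we get
\begin{equation}\label{two}
\av{PP'}=a,\qquad 2\av{yPP'}=a'+2b .
\end{equation}
The polynomial $S=P'+(a-2y)P$ is orthogonal to all polynomials of degree
at most $n$. Indeed, $\av{Sy^k}=\av{Py^k}'+a\av{Py^k}=0$ for $k<n$, and
$\av{SP}=a+a-2a=0$. Differentiating $\av{Sy^k}=0$ for $k\leq n$, we see
that $T=S'-aS$ satisfies
$$
\av{Tg}=2\av{S\,yg}\qquad\mbox{for } \deg g\leq n ,
$$
and the right-hand side vanishes if $\deg g<n$. Written out,
$$
T=P''+(a'-a^2)P-2y(P'-aP).
$$
By (\ref{two}) the polynomial $P'-aP$, of degree at most $n$, is
orthogonal to $P$, so its degree is less than $n$. Thus $\deg T\leq n$,
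and therefore $T$ is a multiple of $P$. The multiplier is
$$
\av{TP}=2\av{S\,yP}=2\av{yPP'}+2a^2-4b=a'+2a^2-2b .
$$
At $y=0$ this reads $u''+(a'-a^2)u=(a'+2a^2-2b)u$. \eop

The particular form of the weight enters through one integration by
parts. For a polynomial $f$ define
$$
L(f)=\av{2(y+t)f-\py f}.
$$
Since $\ga>-1$, the function $yf\omega$ tends to zero at $0$ and at
$\pm\infty$. Integrating its $y$-derivative
$\big(\py(yf)+\ga f-2(y+t)yf\big)\omega$ over the two half-lines gives
the Pearson relation
\begin{equation}\label{parts}
L(yf)=\ga\av{f}.
\end{equation}

\begin{prop}\label{fac}
Let $v=L(P)$. Then
$$
2b=2n+1+\ga-2ta,\qquad uv=2\al_n,\qquad u'v=\al_n'+\ga .
$$
\end{prop}
{\bf Proof.} By orthogonality $\av{P\,\py P}=0$ and $\av{P\,y\py P}=n$.
Hence
$$
L(P^2)=2(a+t)=2\al_n,\qquad L(yP^2)=2b+2ta-1-2n .
$$
As $L(yP^2)=\ga$ by (\ref{parts}), the first relation follows.

If $\deg g\leq n$, then $g=g(0)+yg_1$ with $\deg g_1<n$, and
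$L(yPg_1)=\ga\av{Pg_1}=0$. Therefore $L(Pg)=g(0)\,v$. Taking $g=P$ and
$g=P'$ we obtain
$$
uv=L(P^2)=2\al_n,\qquad u'v=L(PP').
$$
Finally, (\ref{dt}) and the definition of $L$ give
$$
L(f)'=L(f')+2\av{f}-2\av{2(y+t)yf-y\py f}=L(f')-2L(yf).
$$
For $f=P^2$ this is $2\al_n'=2u'v-2\ga$. \eop

\section{Derivation of Painlev\'e IV}

Inserting the value of $b$ from Proposition \ref{fac} into Proposition
\ref{lin}, and recalling that $a=\al_n-t$, we find $u''=Qu$ with
$$
Q=3a^2+2ta-\ga-2n-1=3\al_n^2-4t\al_n+t^2-\ga-2n-1 .
$$
The derivatives of the relations $uv=2\al_n$ and $u'v=\al_n'+\ga$ give
$$
uv'=\al_n'-\ga,\qquad \al_n''=u''v+u'v'=2Q\al_n+u'v' .
$$
Multiply the last equation by $2\al_n=uv$. Since
$(u'v)(uv')=\al_n'^2-\ga^2$, we have proved the theorem of Chen and
Feigin \cite[Theorem 1]{CF}.

\begin{theorem}\label{main}
For all $\ga>-1$, $n\geq0$ and $t\in\mathbb R$, the recurrence
coefficient $\al_n(t)$ of the weight $e^{-x^2}|x-t|^{\ga}$ satisfies
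\begin{equation}\label{cleared}
2\al_n\al_n''=\al_n'^2-\ga^2
+4\al_n^2\,(3\al_n^2-4t\al_n+t^2-\ga-2n-1).
\end{equation}
Thus, wherever $\al_n\neq0$, it solves the fourth Painlev\'e equation
\begin{equation}\label{pain}
\al_n''=\frac{\al_n'^2}{2\al_n}+6\al_n^3-8t\al_n^2
+2(t^2-\ga-2n-1)\al_n-\frac{\ga^2}{2\al_n}.
\end{equation}
\end{theorem}

{\bf Remark 1.} At a zero of $\al_n$ equation (\ref{cleared}) gives
$\al_n'=\pm\ga$. So for $\ga\neq0$ the zeros are simple, and
(\ref{pain}) extends across them by continuity. For $\ga=0$ we have
$\al_n\equiv0$, and the equation has to be read in the form
(\ref{cleared}). The function $2\al_n(-t)$ solves Painlev\'e IV in its
canonical form, with parameters $2n+1+\ga$ and $-2\ga^2$.

\medskip
{\bf Remark 2.} Relations (\ref{dt}) and (\ref{parts}) hold on each
half-line separately. The proof of Theorem \ref{main} is therefore
unchanged if $w$ is multiplied by a constant $A\geq0$ for $x<t$ and by a
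constant $B\geq0$ for $x>t$, where $A+B>0$. This includes the jump
weight of \cite{CP} ($\ga=0$) and, after rescaling $t$, the
semi-classical Laguerre weight of \cite{FVZ} ($A=0$).

\section{Explicit formulas for even exponent}

Following \cite{NY}, define the generalized Hermite polynomials by
$$
H_{m,n}(x)=\det\big(q_{n-i+j}(x)\big)_{i,j=1}^{m},\qquad
\sum_{s\geq0}q_s(x)z^s=e^{xz+z^2/6},
$$
with $q_s=0$ for $s<0$, and put $c=\sqrt{-3/2}$. The next statement is
Theorem 2 of \cite{CF}, where it is deduced from the uniqueness and the
known form of the rational solutions of Painlev\'e IV. We use instead
the classical argument for Christoffel's formula
\cite[Section 2.5]{Sze}.

\begin{theorem}
If $\ga=2K$ with $K$ a positive integer, then
$$
\al_n(t)=-\frac12\,\frac{d}{dt}\log
\frac{H_{2K,n+1}(t/c)}{H_{2K,n}(t/c)} .
$$
\end{theorem}
{\bf Proof.} We saw in the proof of Proposition \ref{lin} that $P'-aP$
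has no term in $y^n$. By (\ref{P}) this means that
\begin{equation}\label{dh}
\al_n=-\frac{h_n'}{2h_n},
\end{equation}
so it suffices to compute $h_n$.

Let $m=2K$, and let $\hat H_s$ be the monic Hermite polynomials. Their
squared norms for the weight $e^{-x^2}$ are $\sqrt\pi\,s!/2^s$, and
$\sum_s\hat H_s(t)z^s/s!=e^{tz-z^2/4}$. With respect to $e^{-x^2}$ the
polynomial $(x-t)^mp_n(x)$ is orthogonal to all polynomials of degree
less than $n$. Hence
\begin{equation}\label{chr}
(x-t)^mp_n(x)=\sum_{j=0}^{m}d_j\hat H_{n+j}(x),\qquad d_m=1 .
\end{equation}
Integration against $\hat H_n(x)e^{-x^2}$ gives
$h_n=d_0\sqrt\pi\,n!/2^n$, and in particular $d_0>0$.

Consider the Wronskians
$W_n=\det\big(\hat H^{(i)}_{n+j}(t)\big)_{i,j=0}^{m-1}$. The sum in
(\ref{chr}) vanishes to order at least $m$ at $x=t$. This expresses the
last column of $W_{n+1}$ through the columns of $W_n$, and yields
$W_{n+1}=(-1)^md_0W_n=d_0W_n$. Since $W_0=\prod_{j<m}j!$, all the $W_n$
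are positive and
\begin{equation}\label{h}
h_n=\frac{\sqrt\pi\,n!}{2^n}\,\frac{W_{n+1}}{W_n}.
\end{equation}
Comparing the two generating functions we have
$\hat H_s^{(i)}(t)=s!\,c^{s-i}q_{s-i}(t/c)$, and so
\begin{equation}\label{W}
W_n=c^{mn}H_{m,n}(t/c)\prod_{j=0}^{m-1}(n+j)!\,.
\end{equation}
The theorem follows from (\ref{dh}), (\ref{h}) and (\ref{W}). \eop

{\bf Remark.} The product of the norms (\ref{h}) telescopes. With
(\ref{W}) it gives the Hankel determinant together with its constant
(cf.\ \cite{BH}, \cite{FW} and \cite[Proposition 2]{CF}):
$$
h_0h_1\cdots h_{n-1}=\Big(-\frac32\Big)^{Kn}
\frac{\pi^{n/2}}{2^{n(n-1)/2}}\;H_{2K,n}(t/c)\prod_{j=0}^{n-1}(2K+j)!\,.
$$

\begin{thebibliography}{99}

\bibitem{App} P. Appell, Sur la transformation des \'equations
diff\'erentielles lin\'eaires, C. R. Acad. Sci. Paris {\bf 91} (1880),
211--214.

\bibitem{BV} L. Boelen and W. Van Assche, Discrete Painlev\'e equations
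for recurrence coefficients of semiclassical Laguerre polynomials, Proc.
Amer. Math. Soc. {\bf 138} (2010), 1317--1331.

\bibitem{BH} E. Br\'ezin and S. Hikami, Characteristic polynomials of
random matrices, Comm. Math. Phys. {\bf 214} (2000), 111--135.

\bibitem{CF} Y. Chen and M. V. Feigin, Painlev\'e IV and degenerate
Gaussian unitary ensembles, J. Phys. A {\bf 39} (2006), 12381--12393;
arXiv:math-ph/0606064.

\bibitem{CP} Y. Chen and G. Pruessner, Orthogonal polynomials with
discontinuous weights, J. Phys. A {\bf 38} (2005), L191--L198.

\bibitem{CJ} P. A. Clarkson and K. Jordaan, The relationship between
semi-classical Laguerre polynomials and the fourth Painlev\'e equation,
Constr. Approx. {\bf 39} (2014), 223--254.

\bibitem{FVZ} G. Filipuk, W. Van Assche and L. Zhang, The recurrence
coefficients of semi-classical Laguerre polynomials and the fourth
Painlev\'e equation, J. Phys. A {\bf 45} (2012), 205201.

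\bibitem{FW} P. J. Forrester and N. S. Witte, Application of the
$\tau$-function theory of Painlev\'e equations to random matrices: PIV,
PII and the GUE, Comm. Math. Phys. {\bf 219} (2001), 357--398.

\bibitem{Mag} A. P. Magnus, Painlev\'e-type differential equations for
the recurrence coefficients of semi-classical orthogonal polynomials,
J. Comput. Appl. Math. {\bf 57} (1995), 215--237.

\bibitem{MC} C. Min and Y. Chen, Painlev\'e transcendents and the Hankel
determinants generated by a discontinuous Gaussian weight,
arXiv:1803.10085.

\bibitem{NY} M. Noumi and Y. Yamada, Symmetries in the fourth Painlev\'e
equation and Okamoto polynomials, Nagoya Math. J. {\bf 153} (1999),
53--86.

\bibitem{RBC} C. Rogers, A. P. Bassom and P. A. Clarkson, On integrable
Ermakov--Painlev\'e IV systems, arXiv:1703.02282.

\bibitem{Sze} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.,
Amer. Math. Soc., Providence, 1975.

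\bibitem{TZ} S. Tsujimoto and A. Zhedanov, Toda--Schr\"odinger
correspondence and orthogonal polynomials, arXiv:1404.2012.

\bibitem{ZWC} M. Zhu, D. Wang and Y. Chen, Painlev\'e IV, $\sigma$-form
and the deformed Hermite unitary ensembles, arXiv:2103.04229.

\bibitem{ZY} M. Zhu and J. Yu, Painlev\'e IV, bi-confluent Heun
equations and the Hankel determinant generated by a discontinuous
semi-classical Laguerre weight, arXiv:2601.16548.

\end{thebibliography}
\end{document}
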